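\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pn}{P^{2k}(n)}

\begin{document}

\begin{frontmatter}

\title{A short proof of the criterion for complexes equivalent to $S^{2k-1}$-fibrations over $S^{2k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof, for all $k\geq 2$, of the criterion of Zhu and Pan for a complex $\Pn\cup_f e^{4k-1}$ to be homotopy equivalent to the total space of an $S^{2k-1}$-fibration over $S^{2k}$. One application of the homotopy extension property shows that the attaching maps produced by clutching are exactly the lifts of a relative Whitehead product. The criterion then follows from the bilinearity of this product and Adams' theorem on the Whitehead square. No spectral sequence is used, and no metastable homotopy group of a Moore space is computed.
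\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{intro}

Total spaces of sphere bundles over spheres supply many basic examples in topology and geometry, among them the Stiefel manifolds $V_{2k+1,2}$ and Milnor's exotic $7$-spheres \cite{Milnor}. Their homotopy theory goes back to James and Whitehead \cite{JWI,JWII}. They wrote the total space of an $S^q$-bundle over $S^r$ as a complex $S^q\cup e^r\cup e^{q+r}$, and showed that the attaching map of the top cell becomes a relative Whitehead product modulo $S^q$ \cite[(5.1)]{JWII}. Sasao \cite{Sasao74} carried this over to spherical fibrations, apart from those with $r=q+1$ and no section; see the account in \cite[Section 1]{ZP}.

In this remaining case one asks which three-cell complexes are total spaces. Kitchloo and Shankar \cite{KS} answered the question for $S^3$-fibrations over $S^4$, in terms of a secondary cohomology operation and the linking form. Zhu and Pan \cite{ZP} extended their method to $S^{2k-1}$-fibrations over $S^{2k}$ for every $k\geq 2$, and applied the resulting criterion in \cite{ZP2} to classify the total spaces for $k\leq 6$. Our purpose is to prove their criterion by a shorter and more elementary argument.

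We first fix notation. Let $k\geq 2$ and $n\geq 2$. Write $[t]$ for a pointed self-map of degree $t$ of a sphere, and $\iota_{2k-1}$ for the identity of $S^{2k-1}$. The Moore space $\Pn=S^{2k-1}\cup_{[n]}e^{2k}$ has a characteristic map $X_{2k}$, which generates $\pi_{2k}(\Pn,S^{2k-1})\cong\Z$. We consider the complexes
\begin{align}
X=C_f=\Pn\cup_f e^{4k-1},\qquad f\in\pi_{4k-2}(\Pn). \label{X}
\end{align}
The relative Whitehead product $[X_{2k},\iota_{2k-1}]_r$ lies in the middle group of the exact sequence
\begin{align}
\pi_{4k-2}(\Pn)\xrightarrow{\ j_\ast\ }\pi_{4k-2}(\Pn,S^{2k-1})\xrightarrow{\ \partial\ }\pi_{4k-3}(S^{2k-1}). \label{exact}
\end{align}
Put $n_2=n$ if $k=2,4$, and $n_2=2n$ if $k\neq 2,4$ and $n$ is even. An $S^{2k-1}$-fibration is a fibration whose fibre is homotopy equivalent to $S^{2k-1}$. Since a map can be replaced by its mapping path fibration, it makes no difference here whether Serre or Hurewicz fibrations are meant.

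\begin{theorem}[{Zhu--Pan \cite[Theorem 1.1]{ZP}}]\label{main}
The complex $X$ in \eqref{X} has the homotopy type of the total space of an $S^{2k-1}$-fibration over $S^{2k}$ if and only if there are integers $m$ and $\tau$ for which
\begin{itemize}
\item $n$ is even, unless $k=2$ or $4$;
\item $(\tau,n)=1$;
\item $j_\ast(f)=m[X_{2k},\iota_{2k-1}]_r$;
\item $m\equiv\pm\tau^2\pmod{n_2}$.
\end{itemize}
\end{theorem}

The same argument gives the following normal form, which contains Corollaries 1.2 and 1.3 of \cite{ZP}.

\begin{corollary}\label{normal}
The complex $X$ has the homotopy type of such a total space if and only if $X\simeq C_{\tilde f}$ for some $\tilde f$ with $j_\ast(\tilde f)=[X_{2k},\iota_{2k-1}]_r$. No such $\tilde f$ exists when $k\neq 2,4$ and $n$ is odd.
\end{corollary}

The proof in \cite{ZP}, following \cite{KS}, extends the pinch map $\Pn\to S^{2k}$ over $X$ and computes the homology of the homotopy fibre by Serre spectral sequences. This leads to an invariant $\Lambda(f)\in\Z_{n_2}$, defined by a Hopf invariant, which is then shown to be additive. To match $\Lambda(f)$ with $m$, that proof uses Sasao's computation of $\pi_{4k-2}(\Pn,S^{2k-1})$, a sphere bundle with Euler number $n$, and the James--Whitehead identity for that bundle.

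We avoid all of these steps by reading the fibration off the attaching map. The relative Whitehead product is a specific map, defined on all faces but one of a $(4k-1)$-cube. Lifting it through $j_\ast$ amounts to filling in the missing face by a map into $S^{2k-1}$. Such a filling is the same thing as a clutching map $S^{2k-1}\times S^{2k-1}\to S^{2k-1}$, and attaching the cube produces the clutched space itself. This is Proposition \ref{key}.

The other ingredients are known, and we include their short proofs. The clutching model is classical \cite{JWI,Stasheff}; see also \cite[Section 3]{Minowa}. The easy half of Proposition \ref{key} is the James--Whitehead identity, with a clutching map that need not be linear. The relation proved in Lemma \ref{order}(ii) is due to Sasao \cite{Sasao63}, and rescaling by self-maps of the Moore space is used in the proof of \cite[Corollary 1.2]{ZP}. Beyond textbook homotopy theory we quote three results, each stated where it is needed: the formal properties of the relative Whitehead product, Adams' theorem, and the gluing theorem for homotopy fibres.

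Section \ref{sec:Moore} collects three lemmas on Moore spaces. Section \ref{sec:clutch} identifies the attaching maps that come from clutching. Theorem \ref{main} and Corollary \ref{normal} are proved in Section \ref{sec:proof}.

\section{Whitehead products in Moore spaces}
\label{sec:Moore}

From now on we abbreviate
\[
q=2k-1,\quad S=S^q,\quad D=D^{q+1},\quad \iota=\iota_q,\quad P=\Pn,\quad w=[X_{2k},\iota]_r .
\]
Since $S$ and $P$ are simply connected, elements of $\pi_\ast(P)$ and $\pi_\ast(P,S)$ may be treated as free homotopy classes.

We recall the definition of the relative product. Let $Q=I\times I^q\times I^q$. Let $B=\{0\}\times I^q\times I^q$ be its bottom face and $J$ the union of its other faces. Thus $B$ and $J$ are $2q$-discs, with $\partial Q=B\cup J$ and $B\cap J=\partial B=\partial J$. Write
\[
S=I^q/\partial I^q,\qquad D=(I\times I^q)/(\{1\}\times I^q\cup I\times\partial I^q),
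\]
and let $c:Q\to D\times S$ be the product of the two quotient maps. Then $c$ is a characteristic map for the top cell of $D\times S$, its restriction $c|_B$ is a characteristic map for the top cell of $S\times S$, and $c$ maps $(J,\partial J)$ to $(D\vee S,S\vee S)$.

For pointed maps $\xi:(D,S)\to(Y,A)$ and $\beta:S\to A$, the product $[\xi,\beta]_r\in\pi_{2q}(Y,A)$ is the class of
\[
(J,\partial J)\xrightarrow{\ c\ }(D\vee S,S\vee S)\xrightarrow{\ (\xi,\beta)\ }(Y,A).
\]
Its sign depends on an orientation of $J$, which we fix and extend to $\partial Q$. The choice does not affect Theorem \ref{main}. We use two facts.
\begin{itemize}
\item[(W)] The product is natural for maps of pairs and additive in each variable, and $\partial[\xi,\beta]_r=\pm[\partial\xi,\beta]$ \cite[Section 3]{BM}.
\item[(A)] The Whitehead square $[\iota,\iota]\in\pi_{2q-1}(S)$ is zero if $k=2,4$ and has order $2$ otherwise. Here $2[\iota,\iota]=0$ by graded commutativity, as $q$ is odd, and the rest is Adams' theorem \cite{Adams}.
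\end{itemize}

\begin{lemma}\label{order}
\begin{enumerate}[(i)]
\item If $k\neq 2,4$ and $w$ lies in the image of $j_\ast$, then $n$ is even.
\item We have $2nw=0$, and $nw=0$ if $k=2,4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{exact} and (W), $0=\partial w=\pm n[\iota,\iota]$. Now apply (A).

(ii) Let $u=[\mathrm{id}_D,\iota]_r\in\pi_{2q}(D,S)$. The map $X_{2k}:(D,S)\to(P,S)$ has degree $n$ on $S$, so (W) gives
\[
(X_{2k})_\ast u=[X_{2k},n\iota]_r=nw .
\]
As $D$ is contractible, $\partial:\pi_{2q}(D,S)\to\pi_{2q-1}(S)$ is an isomorphism, and it sends $u$ to $\pm[\iota,\iota]$. By (A), $2u=0$, and $u=0$ if $k=2,4$.
\end{proof}

The \emph{degree} of a map $g:(P,S)\to(P,S)$ will mean the degree of $g|_S$.

\begin{lemma}\label{square}
Every integer $t$ is the degree of some $g:(P,S)\to(P,S)$. Any such $g$ satisfies $g_\ast w=t^2w$, and it is a homotopy equivalence of $P$ if and only if $(t,n)=1$.
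\end{lemma}

\begin{proof}
The map $[t]:S\to S\subset P$ extends over $P$ because $\pi_q(P)=\Z_n$. The boundary map $\pi_{q+1}(P,S)\to\pi_q(S)$ is injective, so $g_\ast X_{2k}=tX_{2k}$. Hence $g_\ast w=[tX_{2k},t\iota]_r=t^2w$ by (W). Finally, $g$ acts as multiplication by $t$ on $H_q(P)=\Z_n$, the only nonzero reduced homology group of $P$.
\end{proof}

The next lemma is standard; compare \cite[Proposition 2.1]{ZP}, where it is credited to Yamaguchi.

\begin{lemma}\label{cones}
Let $f,f'\in\pi_{2q}(P)$. Then $C_f\simeq C_{f'}$ if and only if $f'=\pm g_\ast f$ for some $g:(P,S)\to(P,S)$ of degree prime to $n$.
\end{lemma}

\begin{proof}
Such a $g$ is a homotopy equivalence of $P$, so it induces $C_f\simeq C_{g_\ast f}$; also $C_{f'}\simeq C_{-f'}$. Conversely, a cellular homotopy equivalence $C_f\to C_{f'}$ restricts to a map $g:(P,S)\to(P,S)$. This is an isomorphism on $H_q(P)$, so its degree is prime to $n$ and it is a homotopy equivalence of $P$. By the five lemma, $\pi_{2q+1}(C_f,P)\to\pi_{2q+1}(C_{f'},P)$ is an isomorphism. Both groups are infinite cyclic, generated by the characteristic maps of the top cells. Taking boundaries gives $g_\ast f=\pm f'$.
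\end{proof}

\section{Some propositions on clutching maps}
\label{sec:clutch}

For a map $\mu:S\times S\to S$, let
\[
E_\mu=S\cup_\mu(D\times S)
\]
be the space obtained by attaching $D\times S$ to $S$ along $\partial D\times S$. Its homotopy type depends only on the homotopy class of $\mu$. We call $\mu$ a \emph{clutching map} if
\[
\mu(x,\ast)=[n](x),\qquad \mu(\ast,y)=y\qquad(x,y\in S).
\]

We use the gluing theorem for homotopy fibres, also called the first cube theorem \cite{Puppe,Mather}, in the following form. Suppose that a diagram $Y_1\leftarrow Y_0\to Y_2$ of CW complexes maps to a diagram $Z_1\leftarrow Z_0\to Z_2$ of connected CW complexes, and that both squares are homotopy pullbacks. Then the induced map of homotopy pushouts has the same homotopy fibre as $Y_0\to Z_0$.

\begin{proposition}\label{clutch}
The complex $X$ in \eqref{X} is homotopy equivalent to the total space of an $S^q$-fibration over $S^{q+1}$ if and only if $X\simeq E_\mu$ for some clutching map $\mu$.
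\end{proposition}

\begin{proof}
``$\Leftarrow$'' Consider the commutative diagram
\[
\xymatrix{
S\ar[d] & S\times S\ar[l]_-{\mu}\ar@{^{(}->}[r]\ar[d]^{\mathrm{pr}_1} & D\times S\ar[d]^{\mathrm{pr}_1}\\
\ast & S\ar[l]\ar@{^{(}->}[r] & D .
}
\]
Each $\mu(x,-)$ is homotopic to $\mu(\ast,-)=\mathrm{id}$, so both squares are homotopy pullbacks. The homotopy pushouts of the rows are $E_\mu$ and $S^{q+1}$. By the gluing theorem, $E_\mu\to S^{q+1}$ has homotopy fibre $S$.

``$\Rightarrow$'' Let $E\to S^{q+1}$ be a Hurewicz fibration with $E\simeq X$ and fibre equivalent to $S$. Regard $D$ as a closed hemisphere, and let $U\supset D$ and $V$ be the complements of the two poles. Then $E$ is the homotopy pushout of the restrictions $E_V\leftarrow E_{U\cap V}\to E_U$.

Since $U$ is contractible, there is a fibre homotopy equivalence $U\times S\to E_U$ \cite[Corollary 4.63]{Hatcher}. It restricts to homotopy equivalences $D\times S\to E_U$ and $S\times S\to E_{U\cap V}$. Since $V$ is contractible, the inclusion of any fibre in $E_V$ is a homotopy equivalence. So we can choose an equivalence $E_V\to S$ for which the composite
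\[
\mu:S\times S\to E_{U\cap V}\subset E_V\to S
\]
has degree one on $\ast\times S$. By the homotopy invariance of homotopy pushouts, $X\simeq E_\mu$.

Let $d$ be the degree of $\mu$ on $S\times\ast$. Then $E_\mu\simeq S\cup_{[d]}e^{q+1}\cup e^{2q+1}$, so $H_q(X)=\Z_n$ forces $d=\pm n$. After reflecting $D$ if necessary, $d=n$. By homotopy extension from $S\vee S$, the map $\mu$ is homotopic to a clutching map.
\end{proof}

Let $\mu$ be a clutching map. The image of $S\times S\cup D\times\ast$ in $E_\mu$ is $S\cup_{[n]}D=P$, and what remains is the top cell $c$ of $D\times S$. Therefore $E_\mu=C_{f_\mu}$, where $f_\mu:\partial Q\to P$ is given by
\begin{align}
f_\mu|_J=(X_{2k},\iota)\circ c|_J,\qquad f_\mu|_B=\mu\circ c|_B. \label{fmu}
\end{align}
The first of these two maps, which we denote by $\omega$, is the map that defines $w$.

\begin{proposition}\label{key}
A class $f\in\pi_{2q}(P)$ satisfies $j_\ast(f)=w$ if and only if it is represented by $f_\mu$ for some clutching map $\mu$.
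\end{proposition}

\begin{proof}
If $F:\partial Q\to P$ sends $B$ into $S$, then
\begin{align}
j_\ast[F]\ \text{ is the class of }\ F|_J:(J,\partial J)\to(P,S). \label{restrict}
\end{align}
Indeed, by naturality it suffices to check this for the identity map of the pair $(\partial Q,B)$, where both classes are the positive generator of $\pi_{2q}(\partial Q,B)\cong\Z$. By \eqref{fmu} and \eqref{restrict}, $j_\ast[f_\mu]=[\omega]=w$.

Conversely, let $j_\ast(f)=w$. Represent $f$ by a map $F:\partial Q\to P$ that sends the disc $B$ to the base point. By \eqref{restrict}, there is a homotopy from $F|_J$ to $\omega$ that keeps $\partial J=\partial B$ inside $S$. By the homotopy extension property of $(B,\partial B)$, its restriction to $\partial B$ extends to a homotopy of $F|_B$ with values in $S$. The two homotopies together deform $F$ to a map $F'$ with
\[
F'|_J=\omega,\qquad F'(B)\subset S .
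\]
On $\partial B$ we have $F'=([n],\iota)\circ c$. Since $S\times S$ is obtained from $S\vee S$ by attaching $B$ along $c|_{\partial B}$, the maps $([n],\iota):S\vee S\to S$ and $F'|_B:B\to S$ combine to give a clutching map $\mu$ with $\mu\circ c|_B=F'|_B$. Thus $F'=f_\mu$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec:proof}

\begin{proof}[Proof of Corollary \ref{normal}]
Since $E_\mu=C_{f_\mu}$, the first assertion is the combination of Propositions \ref{clutch} and \ref{key}. The second is Lemma \ref{order}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
``$\Rightarrow$'' By Corollary \ref{normal}, $n$ is even unless $k=2,4$, and $C_{\tilde f}\simeq C_f$ for some $\tilde f$ with $j_\ast(\tilde f)=w$. By Lemma \ref{cones}, $f=\pm g_\ast\tilde f$ for a map $g$ of degree $\tau$ with $(\tau,n)=1$. Lemma \ref{square} gives
\[
j_\ast(f)=\pm g_\ast w=\pm\tau^2w,
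\]
so the four conditions hold with $m=\pm\tau^2$.

``$\Leftarrow$'' The integers $n$ and $n_2$ have the same prime divisors, so there is a $t$ with $t\tau\equiv 1\pmod{n_2}$. Then $(t,n)=1$ and $t^2m\equiv\pm1\pmod{n_2}$. Choose $g:(P,S)\to(P,S)$ of degree $t$. Since $n_2w=0$ by Lemma \ref{order}(ii), Lemma \ref{square} gives
\[
j_\ast(g_\ast f)=m\,g_\ast w=t^2m\,w=\pm w .
\]
Hence one of the two classes $\tilde f=\pm g_\ast f$ satisfies $j_\ast(\tilde f)=w$. By Lemma \ref{cones}, $X\simeq C_{\tilde f}$, and Corollary \ref{normal} completes the proof.
\end{proof}

\begin{remark}
Sasao \cite{Sasao63} showed that the order of $w$ is exactly $n_2$, so the integer $m$ in Theorem \ref{main} is unique modulo $n_2$. The proof above needs only the relation $n_2w=0$.
\end{remark}

\begin{remark}
Adams' theorem serves only to name the exceptional values of $k$, and Theorem \ref{main} implies it for the spheres concerned. Indeed, if $[\iota,\iota]=0$, then $\partial w=0$ for every $n$. Propositions \ref{clutch} and \ref{key}, which do not use (A), then produce a fibration with $n=3$, and the first condition of the theorem forces $k=2$ or $4$.
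\end{remark}

\end{document}
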